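# A Darboux theorem and the Liouville canonical form for general pencils of nonlocal Poisson brackets of hydrodynamic type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mokhov found a canonical form for compatible pairs of nonlocal Poisson brackets of hydrodynamic type whose pencil contains a nondegenerate *local* bracket. He conjectured that reciprocal transformations reduce the general case to this one. We prove this. Every compatible pair of Ferapontov brackets with one nondegenerate member is carried to Mokhov's canonical form by an explicit invertible reciprocal transformation. No semisimplicity is assumed, the nonlocal tails are arbitrary, and the second bracket may be degenerate. We deduce a description of all such pairs by potentials, an involution criterion for compatibility of two nonlocal brackets, and a hierarchy of hydrodynamic type for every such pencil.

## 1. Introduction

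All objects are smooth real germs at a point $p\in\mathbb R^N$. Repeated indices are summed. An *affinor* is a $(1,1)$-tensor field. An *F-operator* is a skew-symmetric operator

$$
P^{ij}=g^{ij}D+\Gamma^{ij}_k u^k_x+\sum_\kappa\varepsilon_\kappa\,(w_\kappa u_x)^i\,D^{-1}(w_\kappa u_x)^j .
$$

Here $D=d/dx$, the operator $D^{-1}$ has kernel $\frac12\operatorname{sgn}(x-x')$, the $w_\kappa$ are finitely many affinors, and $\varepsilon_\kappa=\pm1$. Skew-symmetry means

$$
g^{ij}=g^{ji},\qquad \partial_kg^{ij}=\Gamma^{ij}_k+\Gamma^{ji}_k. \tag{1.1}
$$

We call $P$ *nondegenerate* if $\det g(p)\ne0$. Its *tail* is $T=\sum\varepsilon_\kappa w_\kappa\otimes w_\kappa$, with the tensor product taken over $\mathbb R$. Let $W(T)$ be the smallest real vector space of affinors such that $T\in S^2W(T)$, and put $\operatorname{rk}T=\dim W(T)$. The operator is *local* if $T=0$. We write $a\odot b=a\otimes b+b\otimes a$. Two Poisson operators are *compatible* if all their linear combinations are Poisson.

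### Previous results

Mokhov [1] found the canonical form of a pair in which $P_0$ is local and nondegenerate and $P_1$ has a constant-curvature tail $K\,1\otimes1$. In [2] he allowed $P_1$ to be any nondegenerate F-operator, still with $P_0$ local. Both papers show that compatibility is equivalent to the Casimirs and momentum of $P_0$ being in involution for $P_1$. Section 6 of [2] contains the following conjecture:

> "Apparently, one of the nonlocal Hamiltonian operators of hydrodynamic type always can be reduced to the canonical constant form by series of reciprocal transformations if it is nondegenerate (an analog of the classical Darboux theorem in symplectic geometry), so that the considered case is, in fact, general."

The strongest related results known to me are these.

* Ferapontov and Pavlov [3] computed the action of classical and generalized reciprocal transformations on local operators. Abenda and Grava [4] studied when the transform of a diagonal metric is flat.
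* For tails of the special form $1\odot w$, the reduction to constant form is known [3, 5], and Liu and Zhang [5] prove it with dispersive terms as well. Together with [2], this handles pencils all of whose tails have that form. Lorenzoni, Shadrin and Vitolo [6] classify deformations of semisimple pencils that are assumed to be localizable.
* For two nonlocal operators, Maltsev [7] constructed hierarchies under a nondegeneracy condition on the tails. Sergyeyev [8] obtained a Lie-derivative representation under additional locality assumptions.
* Ferapontov [9] and Dajczer, Florit and Tojeiro [10] constructed Euclidean submanifolds with flat normal bundle from flat data. Our reduction of a *single* operator is a Hamiltonian counterpart of their constructions.

### New results

For a constant metric $\eta$ and coordinates $v$, write $\partial^i=\eta^{ij}\partial_j$. Let $\mathsf Hf=(\partial^i\partial_kf)$ be the Hessian affinor. Mokhov's canonical operator, with potentials $F^j,\psi_\mu,\chi^\mu$, is given by

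$$
\begin{aligned}
g^{ij}&=\partial^iF^j+\partial^jF^i-\partial^i\psi_\mu\,\partial^j\chi^\mu-\partial^j\psi_\mu\,\partial^i\chi^\mu,\\
B^j:=(\Gamma^{ij}_k)_{i,k}&=\mathsf HF^j-\partial^j\psi_\mu\,\mathsf H\chi^\mu-\partial^j\chi^\mu\,\mathsf H\psi_\mu,\\
T&=\mathsf H\psi_\mu\odot\mathsf H\chi^\mu .
\end{aligned}\tag{1.2}
$$

With $G=(g^{im}\eta_{mk})$, his equations are:

$$
G,\ \ \mathsf HF^j,\ \ \mathsf H\psi_\mu,\ \ \mathsf H\chi^\mu\quad\text{commute pairwise.}\tag{1.3}
$$

The form in [1] is the case of a single $\psi=\frac12\eta_{ij}v^iv^j$ with $\chi=K\psi/2$.

**Theorem A.** *Let $P_0,P_1$ be compatible F-operators with tails $T_0,T_1$, and let $P_0$ be nondegenerate. Then there exist*

* *commuting flows $u_{t^\alpha}=a_\alpha u_x$, $1\le\alpha\le M$, with linearly independent $a_\alpha\in W(T_0)+W(T_1)$,*
* *an invertible reciprocal transformation $y=x$, $ds^\mu=\rho^\mu dx+q^\mu_\alpha dt^\alpha$ of these flows, acting on operators by formula (4.3) below,*
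* *and local coordinates $v$,*

*such that $P_0$ becomes $\eta^{ij}D_y$ and $P_1$ becomes an operator (1.2) satisfying (1.3).*

*The transformation is a composition of at most $\operatorname{rk}T_0$ classical reciprocal transformations, each changing a single time. After each of them the image of $P_0$ is again a Poisson F-operator.*

Taking $P_1=0$ gives the conjectured Darboux theorem for one operator. Section 7 derives three consequences:

* a description of all pairs by potentials (Theorem B);
* the involution criterion with both brackets nonlocal (Theorem C);
* the associated hierarchies (Corollary D).

Section 8 shows that one cannot in general make both operators local.

The main difficulty is the second operator. A reciprocal transformation need not keep an F-operator in its class, and the tail flows of two compatible operators need not commute. Section 3 deals with both problems.

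## 2. Frames and conservation laws

### Frames

We use Ferapontov's theorem [11]; see also [2, Section 1]. *A nondegenerate F-operator is Poisson if and only if the following hold for all $w,w'\in W(T)$:*

$$
\begin{aligned}
&\text{(F1)}\quad g^{im}\Gamma^{jk}_m=g^{jm}\Gamma^{ik}_m;\\
&\text{(F2)}\quad g^{im}w^j_m=g^{jm}w^i_m,\qquad ww'=w'w;\\
&\text{(F3)}\quad g^{im}\partial_mw^j_k-\Gamma^{ij}_mw^m_k+\Gamma^{im}_kw^j_m\ \text{ is symmetric in } i,j;\\
&\text{(F4)}\quad g^{im}\big(\partial_m\Gamma^{jk}_l-\partial_l\Gamma^{jk}_m-T^{jk}_{ml}+T^{jk}_{lm}\big)=\Gamma^{ij}_m\Gamma^{mk}_l-\Gamma^{ik}_m\Gamma^{mj}_l .
\end{aligned}
$$

Here $T^{jk}_{ml}=\sum\varepsilon_\kappa(w_\kappa)^j_m(w_\kappa)^k_l$. Conditions (1.1) and (F1) say that $\Gamma$ is the contravariant Levi-Civita connection of $g$. Conditions (F2)–(F4) are the Gauss–Codazzi–Ricci equations of a submanifold with flat normal bundle.

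**Definition.** A *frame* of an F-operator $P$ is an $\mathbb R$-linearly independent tuple of affinors $a=(a_1,\dots,a_M)$ such that

$$T=a_\alpha\odot b^\alpha \tag{2.1}$$

for some affinors $b^\alpha$, and (F1)–(F4) hold with $w,w'$ ranging over all the $a_\alpha$ and $b^\alpha$.

A nondegenerate operator with a frame is Poisson. The $b^\alpha$ in (2.1) are unique up to

$$b^\alpha\mapsto b^\alpha+\kappa^{\alpha\beta}a_\beta,\qquad \kappa\ \text{constant and skew}. \tag{2.2}$$

Indeed, contracting $a_\alpha\odot b^\alpha=0$ with functionals dual to the $a_\alpha$ gives $b^\alpha=\kappa^{\alpha\beta}a_\beta$, and then $\kappa$ must be skew.

For a 1-form $\xi$ and an affinor $w$, write $\xi w$ for $\xi\circ w$. Define the affinor

$$(\mathcal B\xi)^i_k=g^{ij}\partial_k\xi_j+\Gamma^{ij}_k\xi_j .$$

The operator $\mathcal B$ encodes the local part of $P$.

Let $P$ be nondegenerate with frame $a$. By the fundamental theorem of submanifold theory, there is an immersion $r$ into a pseudo-Euclidean space $V$ of dimension $N+2M$, with induced metric $g^{-1}$ and normal fields $n_\alpha,n^\alpha$ satisfying

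$$
\begin{gathered}
\langle n_\alpha,n_\beta\rangle=\langle n^\alpha,n^\beta\rangle=0,\qquad
\langle n_\alpha,n^\beta\rangle=\delta^\beta_\alpha,\\
dn_\alpha=dr\,a_\alpha,\qquad dn^\alpha=dr\,b^\alpha .
\end{gathered}\tag{2.3}
$$

We normalize $r(p)=0$. The immersion is obtained from a compatible linear system, so it can be chosen to depend smoothly on parameters. With $\xi^\sharp=dr(g\xi)$, the Gauss formula reads

$$
d\xi^\sharp=dr\,\mathcal B\xi-(\xi a_\alpha)\,n^\alpha-(\xi b^\alpha)\,n_\alpha. \tag{2.4}
$$

Conversely, an immersion with nondegenerate metric and normals (2.3) gives data satisfying (F1)–(F4). The immersion determines $P$, because the tail is the signed sum of the tensor squares of the shape operators of any parallel orthonormal normal basis.

The flows $u_{t^\alpha}=a_\alpha u_x$ commute. Indeed, $r_{t^\alpha}=(n_\alpha)_x$, and $(n_\alpha)_{t^\beta}=dr\,a_\alpha a_\beta u_x$ is symmetric in $\alpha,\beta$.

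### Laws and involution

A *law* of $a$ is an expression

$$\theta=\rho\,dx+q_\alpha dt^\alpha,\qquad dq_\alpha=d\rho\,a_\alpha,$$

where $\rho$ and $q_\alpha$ are functions of $u$. It is a conservation law of the flows above, with *density* $\rho$. For any F-operator $P$ satisfying (2.1), possibly degenerate, put

$$
X_\theta=\mathcal B\,d\rho+q_\alpha b^\alpha,\qquad
\omega(\theta,\theta')=d\rho'\,X_\theta-q'_\alpha\,d\rho\,b^\alpha,\qquad
\{\theta,\theta'\}_P=d\omega(\theta,\theta').
$$

The function $\omega(\theta,\theta')(u_x)$ is the integrand of $\int d\rho'\,P\,d\rho\;dx$ after one integration by parts. Accordingly, we say that $\theta$ and $\theta'$ are *in involution* if the 2-form $\{\theta,\theta'\}_P$ vanishes.

The change (2.2) adds $d(q_\alpha\kappa^{\alpha\beta}q'_\beta)$ to $\omega$. Hence the bracket is well defined and, for fixed $a$, linear in $P$. By (1.1),

$$\omega(\theta,\theta')+\omega(\theta',\theta)=d\,g(d\rho,d\rho'), \tag{2.5}$$

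so the bracket is skew. Each $dt^\alpha$ is a law, and

$$\{dt^\alpha,\theta\}_P=d(d\rho\,b^\alpha),\qquad \{dt^\alpha,dt^\beta\}_P=0. \tag{2.6}$$

Now let $P$ be nondegenerate with frame $a$. A *gradient* of $\theta$ is a $V$-valued function $Y$ such that

$$\langle Y,dr\rangle=d\rho,\qquad\langle Y,n_\alpha\rangle=q_\alpha .$$

The gradients are exactly the functions $Y=Y_\theta+f^\alpha n_\alpha$, where $Y_\theta=(d\rho)^\sharp+q_\alpha n^\alpha$ and the $f^\alpha$ are arbitrary functions. By (2.3) and (2.4),

$$
dY=dr\,(X_\theta+f^\alpha a_\alpha)+(df^\alpha-d\rho\,b^\alpha)\,n_\alpha. \tag{2.7}
$$

The *canonical laws* of $P$ are

$$
\theta_e=\langle r,e\rangle dx+\langle n_\alpha,e\rangle dt^\alpha\quad(e\in V),
\qquad
\pi=\tfrac12\langle r,r\rangle dx+\langle r,n_\alpha\rangle dt^\alpha .
$$

They have gradients $e$ and $r$ respectively. Their densities are the Casimirs, canonical Hamiltonians and momentum of [12, 7].

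**Lemma 2.1.** *Let $P$ be nondegenerate with frame $a$.*

1. *For any gradients $Y,Y'$ of $\theta,\theta'$, we have $\{\theta,\theta'\}_P=d\langle dY,Y'\rangle$.*
2. *The laws $\theta,\theta'$ are in involution if and only if $X_\theta$ and $X_{\theta'}$ commute.*
3. *A canonical law of $P$ is in involution, for $P$, with every law.*

*Proof.* By (2.7), $\langle dY,Y'\rangle=\omega(\theta,\theta')+d(f^\alpha q'_\alpha)$, which gives (1).

Take $Y=Y_\theta$ and $Y'=Y_{\theta'}$. The $n_\alpha$ are normal and span an isotropic space, so $\langle dY(\cdot),dY'(\cdot)\rangle=g^{-1}(X_\theta\,\cdot,X_{\theta'}\,\cdot)$. The bracket vanishes exactly when this bilinear form is symmetric. Both affinors are self-adjoint, so (2) follows.

Finally, $\langle de,Y'\rangle=0$ and $\langle dr,Y'\rangle=d\rho'$ are closed, which gives (3). ∎

## 3. Every pencil has a common frame

In this section $P_0,P_1$ are compatible, $P_0$ is nondegenerate, and $P_\lambda=P_0+\lambda P_1$. The subscripts $0$ and $1$ always refer to the two generators. Both proofs adapt the classical argument that Casimirs of different members of a Poisson pencil commute.

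**Lemma 3.1.** *There is a tuple $a$ in $W=W(T_0)+W(T_1)$ which is a frame of $P_1$ and of every $P_\lambda$. One can arrange that $b_0^\alpha=0$ for $\alpha>M_0$, where $M_0\le\operatorname{rk}T_0$.*

*Proof.* Regard $T_\lambda$ as a symmetric bilinear form on $W^*$, with kernel $K_\lambda$. The annihilator of $K_\lambda$ is $W(T_\lambda)$. Choose a punctured interval $I$ around $0$ on which $T_\lambda$ has constant rank and $P_\lambda$ is nondegenerate.

Let $\xi\in K_\lambda$ and $\xi'\in K_{\lambda'}$, with $\lambda\ne\lambda'$ in $I$. Then $T_\lambda(\xi,\xi')=T_{\lambda'}(\xi,\xi')=0$, and hence

$$T_0(\xi,\xi')=T_1(\xi,\xi')=0 .$$

Since $K_\lambda$ varies continuously on $I$, the same holds when $\lambda=\lambda'$. Thus $K=\sum_{\lambda\in I}K_\lambda$ is isotropic for both forms.

The annihilator of $K$ is $C=\bigcap_{\lambda\in I}W(T_\lambda)$. Isotropy says that $T_0$ and $T_1$ have zero image in $S^2(W/C)$. So, for any basis $a_\alpha$ of $C$,

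$$T_0=a_\alpha\odot b_0^\alpha,\qquad T_1=a_\alpha\odot b_1^\alpha,\qquad b_0^\alpha,b_1^\alpha\in W .$$

Put $b_\lambda=b_0+\lambda b_1$, and choose $\xi^\beta\in W^*$ with $\xi^\beta(a_\alpha)=\delta^\beta_\alpha$. Contracting $T_\lambda$ with $\xi^\beta$ gives

$$b^\beta_\lambda+\xi^\beta(b_\lambda^\alpha)\,a_\alpha\in W(T_\lambda).$$

For $\lambda\in I$ we have $a_\alpha\in W(T_\lambda)$, and therefore also $b_\lambda^\beta\in W(T_\lambda)$. By Ferapontov's theorem, $(P_\lambda,a,b_\lambda)$ satisfies (F1)–(F4) for $\lambda\in I$.

Each of these equations is homogeneous of degree at most two in $(g,\Gamma,b)$. They therefore hold identically in $\lambda$ on one neighbourhood of $p$. Their top coefficients in $\lambda$ are the equations for $(P_1,a,b_1)$.

For the last claim, let $C_0=C\cap W(T_0)$. Since $W(T_0)/C_0$ embeds in $W/C$, the image of $T_0$ in $S^2(W(T_0)/C_0)$ is zero. It suffices to begin the basis of $C$ with a basis of $C_0$ and to put $M_0=\dim C_0$. ∎

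**Lemma 3.2.** *For this frame, the canonical laws of $P_0$ are pairwise in involution for $P_1$.*

*Proof.* Choose immersions for $(P_\lambda,a,b_\lambda)$ depending smoothly on $\lambda$ near $0$. Then $\theta_e$ extends to a smooth family $\theta_e(\lambda)$ of canonical laws of $P_\lambda$. All of these are laws of the same tuple $a$.

Let $\theta'$ be any canonical law of $P_0$. Lemma 2.1(3), applied to $P_\lambda$ and to $P_0$, gives

$$\{\theta_e(\lambda),\theta'\}_{P_\lambda}=0=\{\theta_e(\lambda),\theta'\}_{P_0}.$$

Subtract, divide by $\lambda$, and let $\lambda\to0$. This gives $\{\theta_e,\theta'\}_{P_1}=0$. The remaining bracket $\{\pi,\pi\}_{P_1}$ vanishes by skew-symmetry. ∎

## 4. Reciprocal transformations

Let $\Theta=(\theta^1,\dots,\theta^M)$ be laws of a frame $a$, with $\theta^\mu=\rho^\mu dx+q^\mu_\alpha dt^\alpha$. Assume that $Q=(q^\mu_\alpha)$ is invertible, with inverse $(\bar q^\alpha_\mu)$. Put

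$$
\phi^\alpha=\bar q^\alpha_\mu\rho^\mu,\qquad \hat a_\mu=\bar q^\alpha_\mu a_\alpha,\qquad A=1-\phi^\alpha a_\alpha,
$$

and assume that $A$ is invertible too. The reciprocal transformation is

$$y=x,\qquad ds^\mu=\theta^\mu,\qquad\text{equivalently}\qquad dt^\alpha=-\phi^\alpha dy+\bar q^\alpha_\mu ds^\mu .$$

It gives $u_y=Au_x$ and $u_{s^\mu}=\tilde a_\mu u_y$, where $\tilde a_\mu=A^{-1}\hat a_\mu$. From $dq^\mu_\alpha=d\rho^\mu a_\alpha$ we obtain

$$
d\phi^\alpha=\bar q^\alpha_\mu\,d\rho^\mu A,\qquad d\bar q^\alpha_\nu=-\bar q^\alpha_\mu\,d\rho^\mu\hat a_\nu. \tag{4.1}
$$

The $\tilde a_\mu$ are linearly independent. Indeed, suppose $c^\mu\tilde a_\mu=0$ with constant $c^\mu$. By (4.1) the functions $c^\mu\bar q^\alpha_\mu$ are constant, and they give a linear relation among the $a_\alpha$. Hence $c=0$.

Any law $h\,dx+h_\alpha dt^\alpha$ can be rewritten as $\tilde h\,dy+\tilde h_\mu ds^\mu$, with $\tilde h=h-\phi^\alpha h_\alpha$ and $\tilde h_\mu=\bar q^\alpha_\mu h_\alpha$. By (4.1),

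$$
d\tilde h=(dh-\tilde h_\mu d\rho^\mu)A,\qquad d\tilde h_\nu=(dh-\tilde h_\mu d\rho^\mu)\hat a_\nu. \tag{4.2}
$$

It is therefore a law of $\tilde a$, and we regard it as the same law.

Suppose that $P$ satisfies (2.1) and that the $\theta^\mu$ are pairwise in involution for $P$. By (2.5) there are functions $\sigma^{\mu\nu}$ with

$$d\sigma^{\mu\nu}=\omega(\theta^\mu,\theta^\nu),\qquad \sigma^{\mu\nu}+\sigma^{\nu\mu}=g(d\rho^\mu,d\rho^\nu).$$

Writing $\zeta=\xi A^{-1}$, define the transformed operator $\tilde P$ by

$$
\begin{aligned}
\tilde g(\xi,\xi)&=g(\zeta,\zeta),\\
\tilde{\mathcal B}\xi&=A^{-1}\big[\mathcal B\zeta+(g\,d\rho^\mu)\otimes\zeta\hat a_\mu-g(d\rho^\mu,\zeta)\,\hat a_\mu\big],\\
\tilde T&=\tilde a_\mu\odot\tilde b^\mu,\qquad
\tilde b^\mu=A^{-1}\big(X_{\theta^\mu}-\sigma^{\mu\nu}\hat a_\nu\big).
\end{aligned}\tag{4.3}
$$

In the second line, $\otimes$ is the pointwise product of a vector and a covector.

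The matrix $\sigma$ is unique up to a constant skew matrix, which does not affect $\tilde T$. The change (2.2) adds $q^\mu_\alpha\kappa^{\alpha\beta}a_\beta$ to $X_{\theta^\mu}$ and $q^\mu_\alpha\kappa^{\alpha\beta}q^\nu_\beta$ to $\sigma^{\mu\nu}$. These two changes cancel in $\tilde b^\mu$. Thus **$\tilde P$ is well defined and depends linearly on $P$.**

For local $P$, $M=1$, $a_1=1$ and $q=1+\rho$, formula (4.3) is that of [3, Theorem 2]. Part (4) of the next proposition shows that it is the transformation rule for Hamiltonian structures in general.

**Proposition 4.1.** *Let $P$ be nondegenerate with frame $a$, and let $\Theta$ be as above and in involution for $P$.*

1. *$\tilde P$ is nondegenerate with frame $\tilde a$, and hence is Poisson. Its immersion is given, up to translation, by*
$$r\,dx+n_\alpha dt^\alpha=\tilde r\,dy+\tilde n_\mu ds^\mu. \tag{4.4}$$
2. *$\{\theta,\theta'\}_{\tilde P}=\{\theta,\theta'\}_P$ for all laws. If all $\rho^\mu(p)=0$, then $P$ and $\tilde P$ have the same canonical laws.*
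3. *The rule (4.3) respects composition of changes of variables. The laws $dt^\alpha$ are in involution for $\tilde P$ and transform it back to $P$.*
4. *Let $h$ be the density of a law, and suppose that $u_\tau=P\,dh$ is a local flow conserving all the $\rho^\mu$. Then the transformed flow is $u_\tau=\tilde P\,d\tilde h$, for suitable integration constants in $D_y^{-1}$.*

*Proof.* (1) Define $\tilde r,\tilde n_\mu$ by (4.4), and put $J=dr-\tilde n_\mu d\rho^\mu$. Formula (4.2) gives

$$d\tilde r=JA,\qquad d\tilde n_\mu=J\hat a_\mu=d\tilde r\,\tilde a_\mu .$$

The $\tilde n_\mu$ span the same isotropic space as the $n_\alpha$. Hence they are orthogonal to $J$, and $\langle J\cdot,J\cdot\rangle=g^{-1}$. So $\tilde r$ is an immersion with metric $\tilde g^{-1}$.

Put $\tilde n^\mu=Y_{\theta^\mu}-\sigma^{\mu\nu}\tilde n_\nu$. Then

$$
\langle\tilde n^\mu,\tilde n_\nu\rangle=\delta^\mu_\nu,\qquad
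\langle\tilde n^\mu,J\rangle=0,\qquad
\langle\tilde n^\mu,\tilde n^\nu\rangle=g(d\rho^\mu,d\rho^\nu)-\sigma^{\mu\nu}-\sigma^{\nu\mu}=0 .
$$

Substituting $dr=J+\tilde n_\nu d\rho^\nu$ and $n_\alpha=q^\nu_\alpha\tilde n_\nu$ in (2.7) gives

$$dY_{\theta^\mu}=JX_{\theta^\mu}+\omega(\theta^\mu,\theta^\nu)\,\tilde n_\nu .$$

Therefore $d\tilde n^\mu=J(X_{\theta^\mu}-\sigma^{\mu\nu}\hat a_\nu)=d\tilde r\,\tilde b^\mu$. This proves (2.3) for the new data.

It remains to identify the Levi-Civita connection. The tangent vector dual to $\xi$ is

$$d\tilde r(\tilde g\xi)=J(g\zeta)=\zeta^\sharp-g(d\rho^\mu,\zeta)\,\tilde n_\mu .$$

Modulo the new normal space, we have

$$dr\equiv J,\qquad n_\alpha\equiv0,\qquad n^\alpha\equiv-\bar q^\alpha_\mu J(g\,d\rho^\mu).$$

By (2.4), the differential of that tangent vector is congruent to

$$J\big[\mathcal B\zeta+(g\,d\rho^\mu)\otimes\zeta\hat a_\mu-g(d\rho^\mu,\zeta)\hat a_\mu\big]=d\tilde r\,\tilde{\mathcal B}\xi .$$

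Thus $\tilde P$ is the operator determined by $\tilde r$.

(2) Let $Y$ be a gradient of $h\,dx+h_\alpha dt^\alpha$. Then $\langle Y,\tilde n_\mu\rangle=\tilde h_\mu$, and $\langle Y,d\tilde r\rangle=d\tilde h$ by (4.2). So $Y$ is still a gradient after the transformation, and Lemma 2.1(1) gives the equality of brackets.

If all $\rho^\mu(p)=0$, then $\tilde r(p)=0$. The laws $\theta_e$ are preserved by (4.4). The law $\pi$ is preserved because

$$\tfrac12\langle\tilde r,\tilde r\rangle=\tfrac12\langle r,r\rangle-\phi^\alpha\langle r,n_\alpha\rangle,\qquad \langle\tilde r,\tilde n_\mu\rangle=\bar q^\alpha_\mu\langle r,n_\alpha\rangle .$$

(3) The immersion determines the operator, and (4.4) only rewrites one $V$-valued form in a new basis. This proves the claim about composition. The $dt^\alpha$ are in involution for $\tilde P$ by (2.6) and part (2). They define the inverse change of variables, whose matrices are $Q^{-1}$ and $A^{-1}$.

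(4) Locality means that $dh\,b^\alpha=df^\alpha$ for some functions $f^\alpha$. The flow is then $u_\tau=Zu_x$ with $Z=X_\theta+f^\alpha a_\alpha$, where $\theta$ is a law with density $h$. By (2.7), the gradient $Y=Y_\theta+f^\alpha n_\alpha$ satisfies $dY=dr\,Z$. Taking the exterior derivative of $\langle dY,n_\alpha\rangle=0$ shows that $Z$ commutes with $a_\alpha$.

Write $d\rho^\mu Z=dz^\mu$ and extend the transformation by $ds^\mu=\theta^\mu+z^\mu d\tau$. The flow becomes $u_\tau=\tilde Zu_y$, with $\tilde Z=A^{-1}(Z-z^\mu\hat a_\mu)$. The function $Y-z^\mu\tilde n_\mu$ is a gradient of $\theta$, and its differential is $d\tilde r\,\tilde Z$. Formula (2.7) for $\tilde r$ now gives

$$\tilde Z=\tilde X_\theta+\tilde f^\mu\tilde a_\mu,\qquad d\tilde f^\mu=d\tilde h\,\tilde b^\mu .$$

This says that $\tilde Zu_y=\tilde P\,d\tilde h$. ∎

**Corollary 4.2.** *Let $P_0$ be nondegenerate, let $a$ be a frame of every $P_0+\lambda P_1$, and let $\Theta$ be in involution for both $P_0$ and $P_1$. Then $\tilde P_0$ and $\tilde P_1$ are compatible, and $\tilde a$ is a frame of their pencil. Brackets of laws are preserved for both operators, and the laws $dt^\alpha$ transform the pair back.*

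*Proof.* Apply Proposition 4.1 to $P_0+\lambda P_1$ for small $\lambda$, and use the linearity of (4.3). The Jacobi identity and (F1)–(F4) are polynomial in $\lambda$, so they extend to the whole pencil. ∎

## 5. The case of a constant first operator

The next lemma is essentially Mokhov's [2, Theorems 3.1 and 4.1]. We give a proof because we need it for frames and for degenerate $P_1$.

**Lemma 5.1.** *Let $P_1$ be an F-operator with tail $a_\mu\odot b^\mu$, where the $a_\mu$ are linearly independent. Then $a$ is a frame of every $\eta D+\lambda P_1$ if and only if both of the following hold:*

1. *$P_1$ has the form (1.2), with $a_\mu=\mathsf H\psi_\mu$ and $b^\mu=\mathsf H\chi^\mu$;*
2. *$a$ is a frame of $P_1$.*

*Given (1), condition (2) is equivalent to (1.3).*

*Proof.* Let $g,\Gamma,T$ belong to $P_1$. Substitute $(\eta+\lambda g,\lambda\Gamma,a,\lambda b)$ in (F1)–(F4). The top coefficients in $\lambda$ give (2). The other coefficients give the following conditions, for $w$ among the $a_\mu,b^\mu$:

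* $w$ and $B^k$ are $\eta$-symmetric;
* $\partial^iw^j_k$ is symmetric in $i,j$;
* $\partial_m\Gamma^{jk}_l-\partial_l\Gamma^{jk}_m=T^{jk}_{ml}-T^{jk}_{lm}$.

An affinor $w$ is a Hessian exactly when it is $\eta$-symmetric and all the forms $dv^jw$ are closed. So the conditions on $w$ say that $a_\mu=\mathsf H\psi_\mu$ and $b^\mu=\mathsf H\chi^\mu$. The conditions on $\Gamma$ then say that

$$E^k=B^k+\partial^k\psi_\mu\,b^\mu+\partial^k\chi^\mu\,a_\mu \tag{5.1}$$

is $\eta$-symmetric and that all $dv^jE^k$ are closed. Equivalently, $E^k=\mathsf HF^k$. By (1.1), the first line of (1.2) then holds up to a constant symmetric matrix, which we absorb by adding linear functions to the $F^k$. Thus the three listed conditions are equivalent to (1).

Now assume (1). Then:

* (F1) says $[G,B^k]=0$;
* (F2) says $[G,w]=[w,w']=0$;
* (F4) says $[B^j,B^k]=0$.

For (F3), use

$$g^{im}\partial_mw^j_k=\partial_k(g^{im}w^j_m)-(\Gamma^{im}_k+\Gamma^{mi}_k)w^j_m .$$

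Given (F2), condition (F3) becomes the symmetry of $[w,B^i]^j_k$ in $i,j$. After raising $k$ with $\eta$, this tensor is also skew in $j,k$. A tensor with both symmetries vanishes, so (F3) says $[w,B^i]=0$. By (5.1), all these commutation relations together are equivalent to (1.3). ∎

## 6. Proof of Theorem A

**Step 1: the transformation.** Take the frame of Lemma 3.1 and the immersion (2.3) of $P_0$. Put

$$e^\mu=n^\mu(p),\qquad \theta^\mu=\theta_{e^\mu}=\langle r,e^\mu\rangle dx+\langle n_\alpha,e^\mu\rangle dt^\alpha. \tag{6.1}$$

At $p$ we have $\rho^\mu=0$, $d\rho^\mu=0$, $Q=1$ and $A=1$. The $\theta^\mu$ are in involution for $P_0$ by Lemma 2.1(3), and for $P_1$ by Lemma 3.2. By Corollary 4.2, they define an invertible transformation to a compatible pair $\tilde P_0,\tilde P_1$ whose pencil has frame $\tilde a$. We may take $\sigma(p)=0$ for both operators.

**Step 2: $\tilde P_0$ is constant.** Pairing (4.4) with $e^\mu$ gives

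$$ds^\mu=\langle\tilde r,e^\mu\rangle dy+\langle\tilde n_\nu,e^\mu\rangle ds^\nu .$$

Hence $\langle\tilde r,e^\mu\rangle=0$, and $e^\mu$ is a constant normal field of $\tilde r$. The normal field $\tilde n^\mu$ is parallel and equals $e^\mu$ at $p$. So $\tilde n^\mu=e^\mu$ everywhere, and $\tilde b_0^\mu=0$.

The orthogonal complement of the $e^\mu$ in $V$ is $\operatorname{im}dr(p)\oplus\operatorname{span}(e^\mu)$. Let $v$ be the component of $\tilde r$ in $\operatorname{im}dr(p)$. Since the $e^\mu$ span an isotropic space,

$$\langle d\tilde r,d\tilde r\rangle=\langle dv,dv\rangle,\qquad \langle\tilde r,\tilde r\rangle=\langle v,v\rangle. \tag{6.2}$$

Thus the components of $v$ are flat coordinates, and $\tilde P_0=\eta D_y$ with $\eta=g_0(p)$.

**Step 3: the form of $\tilde P_1$.** The tuple $\tilde a$ is a frame of every $\eta D_y+\lambda\tilde P_1$. Lemma 5.1 gives (1.2) and (1.3).

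**Step 4: factorization.** For $\mu>M_0$ we have $b_0^\mu=0$. Then $n^\mu$ is constant, and $\theta^\mu=dt^\mu$. For $0\le j\le M_0$, put

$$\Theta_j=(\theta^1,\dots,\theta^j,dt^{j+1},\dots,dt^M).$$

Each $\Theta_j$ has $Q=1$ and $A=1$ at $p$. It is in involution for $P_0$ by Lemma 2.1(3) and (2.6). By Proposition 4.1, it takes $P_0$ to a Poisson F-operator, and consecutive images are related by the passage from $\Theta_{j-1}$ to $\Theta_j$.

That passage replaces a single time by the potential of a conservation law. It is a classical reciprocal transformation of one flow, extended to the flows commuting with it. Finally, $\Theta_0$ is the identity and $\Theta_{M_0}=\Theta$. ∎

We do not claim that $P_1$ remains an F-operator at the intermediate stages of Step 4. Section 3 guarantees this for the full transformation.

## 7. Consequences

### All pairs in terms of potentials

**Theorem B.** *Take a constant metric $\eta$ and functions $F^j,\psi_\alpha,\chi^\alpha,\rho^\mu$ near $v=0$, with the $\mathsf H\psi_\alpha$ linearly independent and $\rho^\mu(0)=0$. Suppose that:*

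1. *the equations (1.3) hold;*
2. *$[\mathsf H\rho^\mu,\mathsf H\psi_\alpha]=0$, so that $dq^\mu_\alpha=d\rho^\mu\,\mathsf H\psi_\alpha$ and $q^\mu_\alpha(0)=\delta^\mu_\alpha$ define functions $q^\mu_\alpha$;*
3. *for each $\lambda$, the $M$ matrices*
$$(1+\lambda G)\mathsf H\rho^\mu+\lambda\big(\partial_j\rho^\mu\,B^j+q^\mu_\alpha\mathsf H\chi^\alpha\big)$$
*commute pairwise.*

*Then formula (4.3), applied with $a_\alpha=\mathsf H\psi_\alpha$ to $\eta D$ and to the operator (1.2), gives a compatible pair of F-operators whose first member is nondegenerate. Every such pair has this form in suitable local coordinates.*

*Proof.* By Lemma 5.1, condition (1) says that $a$ is a frame of the canonical pencil. Condition (2) says that the forms $d\rho^\mu\,\mathsf H\psi_\alpha$ are closed, so the $\rho^\mu$ are densities of laws $\theta^\mu$. The matrices in (3) are the affinors $X_{\theta^\mu}$ of the canonical pencil. By Lemma 2.1(2) for small $\lambda$, and by polynomial dependence on $\lambda$, condition (3) is equivalent to involution for both operators. Corollary 4.2 gives the first claim.

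For the converse, apply Theorem A and invert the transformation. By Corollary 4.2, the inverse is defined by the laws $-\phi^\alpha dy+\bar q^\alpha_\mu ds^\mu$, which are in involution for both canonical operators. They satisfy $\phi^\alpha(p)=0$ and $\bar q^\alpha_\mu(p)=\delta^\alpha_\mu$, as required. ∎

Mokhov's canonical pairs are the case $\rho^\mu=0$.

### The involution criterion

**Theorem C.** *Two nondegenerate Poisson F-operators $P_0,P_1$ are compatible if and only if they have a common frame for which the canonical laws of $P_0$ are pairwise in involution for $P_1$. It suffices to test $\pi$ and those $\theta_e$ with $e$ orthogonal to all $n^\mu(p)$.*

For local $P_0$ we may take $b_0=0$. The laws to be tested are then the momentum, the $N$ Casimirs and the $dt^\alpha$. By (2.6), involution with the $dt^\alpha$ only says that the densities generate local flows. So this extends the criterion of [1, 2].

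*Proof.* Necessity is Lemmas 3.1 and 3.2.

For sufficiency, the laws (6.1) are in involution for both operators. Apply Proposition 4.1 to each operator separately. Step 2 of Section 6 uses only $P_0$ and its frame, so $\tilde P_0=\eta D_y$. The operator $\tilde P_1$ has frame $\tilde a$; write its tail as $\tilde a_\mu\odot\tilde b^\mu$.

By Proposition 4.1(2) and (6.2), the tested laws include the $ds^\mu$ and laws with densities $v^j$ and $\frac12\langle v,v\rangle$. They are pairwise in involution for $\tilde P_1$. We use the following fact.

$(*)$ An affinor $w$ is a Hessian if $dh\,w$ is closed for $h=v^1,\dots,v^N$ and for $h=\frac12\langle v,v\rangle$.

Indeed, given the first $N$ conditions, the last one says that $w$ is $\eta$-symmetric.

By $(*)$ and the definition of a law, $\tilde a_\mu=\mathsf H\psi_\mu$. By $(*)$ and (2.6), $\tilde b^\mu=\mathsf H\chi^\mu$. After adding linear functions to the $\psi_\mu$, the tested law with density $v^k$ is $\vartheta^k=v^kdy+\partial^k\psi_\mu\,ds^\mu$. For any law $\theta'=h\,dy+h_\mu ds^\mu$, the form $\omega$ of $\tilde P_1$ is

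$$\omega(\vartheta^k,\theta')=dh\,E^k-d(h_\mu\,\partial^k\chi^\mu),$$

with $E^k$ as in (5.1). So $E^k$ is a Hessian by $(*)$. As in the proof of Lemma 5.1, $\tilde P_1$ has the form (1.2).

By that lemma, $\tilde a$ is a frame of every $\tilde P_0+\lambda\tilde P_1$. By Proposition 4.1(3), the laws $dt^\alpha$ are in involution for both operators and transform them back to $P_0,P_1$. Corollary 4.2 shows that $P_0$ and $P_1$ are compatible. ∎

### Hierarchies

**Corollary D.** *In the setting of Theorem A, let $\theta_{e,n}$ be the Taylor coefficients at $\lambda=0$ of the laws $\theta_e(\lambda)$ from the proof of Lemma 3.2. They are pairwise in involution for both operators. Their densities $\tilde h_{e,n}$ in the new variables generate commuting local systems of hydrodynamic type*

$$v_{\tau_{e,n}}=\tilde P_1\,d\tilde h_{e,n}=-\tilde P_0\,d\tilde h_{e,n+1},\qquad n\ge0,$$

*for suitable integration constants in $D_y^{-1}$.*

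*Proof.* By Lemma 2.1(3), the bracket of $\theta_e(\lambda)$ and $\theta_{e'}(\lambda')$ vanishes for $P_\lambda$ and for $P_{\lambda'}$. It therefore vanishes for $P_0$ and $P_1$ when $\lambda\ne\lambda'$, and by continuity also when $\lambda=\lambda'$. Taking Taylor coefficients gives the involution.

Apply (2.7) to $\tilde P_\lambda$ and to the constant gradient $e$ of $\theta_e(\lambda)=\tilde h\,dy+\tilde h_\mu ds^\mu$. Since $\tilde b_0=0$, we get

$$
\tilde{\mathcal B}_0d\tilde h+\lambda\big(\tilde{\mathcal B}_1d\tilde h+\tilde h_\mu\tilde b_1^\mu\big)+f^\mu\tilde a_\mu=0,\qquad df^\mu=\lambda\,d\tilde h\,\tilde b_1^\mu .
$$

The coefficients of $\lambda^{n+1}$ give the locality and the recursion. The flows commute because their Hamiltonians are in involution for $\eta D_y$. ∎

## 8. Sharpness

**Nondegeneracy is necessary.** Formula (4.3) preserves the rank of $g$. So only a nondegenerate operator can be carried to $\eta D_y$.

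**The original variables do not suffice.** Take $N=2$, $p=0$, and the constant pair with $g_0=\operatorname{diag}(1,1)$ and $g_1=\operatorname{diag}(1,2)$. Use the frame $a_1=1$ and the law $(q-1)dx+q\,dt$, where $q=1+u^1u^2$. Corollary 4.2 gives a compatible pair with metrics $q^2g_0$, $q^2g_1$ and tails $1\odot\tilde b_0$, $1\odot\tilde b_1$, where

$$
\tilde b_0=q\begin{pmatrix}0&1\\1&0\end{pmatrix}-\tfrac12g_0(dq,dq),\qquad
\tilde b_1=q\begin{pmatrix}0&1\\2&0\end{pmatrix}-\tfrac12g_1(dq,dq).
$$

This pencil has no nonzero local member, and $\tilde b_0,\tilde b_1$ do not commute. The momentum density of its first operator is $h=|u|^2/(2q)$. The form

$$dh\,\tilde b_1=u^1du^2+2u^2du^1+O(|u|^3)$$

is not closed, so $\tilde P_1\,dh$ is nonlocal. Thus the first flow of the hierarchy of [1, 2] is not of hydrodynamic type for this pair, unless the independent variables are changed.

**Both operators cannot in general be made local.** Let $P_0=\delta^{ij}D$ and $P_1=\operatorname{diag}(u^i_xD^{-1}u^i_x)$. The tail affinors are the constant coordinate projections, so (F1)–(F4) hold for every $P_0+\lambda P_1$.

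The local part of $P_1$ is zero, and (4.3) preserves this property. The transformations of Corollary 4.2 are linear and invertible on the pencil. After any sequence of them, the image of $P_1$ is therefore nonzero and purely nonlocal. So the tail in (1.2) cannot be dispensed with, even for the pair of nondegenerate operators $P_0$ and $P_0+P_1$.
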